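\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Non-reduced convex foliations]{On non-reduced convex foliations\\ of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 32S65 (Primary), 14N20, 34C05, 37F10 (Secondary).}
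\keywords{Convex foliation, invariant lines, inflection divisor, Gauss map, critically fixed rational map}

\begin{document}

\begin{abstract}
A foliation of the complex projective plane is convex if its inflection divisor consists of invariant lines. We classify, in every degree $d\ge2$, the convex foliations for which this divisor is not reduced: with exactly one exception in each degree, they are homogeneous. The classification was known for $d\le3$.
\end{abstract}

\maketitle

\section{Introduction}

The projective geometry of a holomorphic foliation $\cF$ of the complex plane $\PP^2$ begins with the way its leaves meet lines. A general line is tangent to $\cF$ at a fixed number $d$ of points, the \emph{degree} of $\cF$. If $d\ge1$, the flexes of the leaves sweep out a divisor $I_\cF$ of degree $3d$, the \emph{inflection divisor}. Every line invariant by $\cF$ is a component of $I_\cF$, and its coefficient is called its \emph{multiplicity}.

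Thus $\cF$ has at most $3d$ invariant lines, counted with multiplicity. When the bound is attained, i.e., when every component of $I_\cF$ is an invariant line, one says that $\cF$ is \emph{convex}. A convex foliation is \emph{reduced} if $I_\cF$ is reduced.

Three kinds of examples occur in the literature. First come the reduced ones, such as the \emph{Fermat foliation}, generated in an affine chart by $(x^d-x)\partial_x+(y^d-y)\partial_y$. Next, to a rational map $\varphi=[a:b]\colon\PP^1\to\PP^1$ of degree $d\ge2$ one attaches the \emph{homogeneous foliation}
\[
\cH_\varphi\colon\quad a(x,y)\,\partial_x+b(x,y)\,\partial_y .
\]
It is convex exactly when $\varphi$ is \emph{critically fixed}, i.e., fixes each of its critical points, and then it is not reduced. Finally there is the foliation
\[
\cE_d\colon\quad \partial_x+y^d\,\partial_y ,
\]
which has only two invariant lines, of multiplicities $2d-1$ and $d+1$.

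In low degree there is nothing else (see \cite{SV,FP,BM2} and \cite{BM3} respectively):

\begin{theorem}[Schlomiuk--Vulpe, Favre--Pereira]\label{thm:two}
Up to projective equivalence there are three convex foliations of degree $2$: the Fermat foliation, one homogeneous foliation, and $\cE_2$.
\end{theorem}

\begin{theorem}[Bedrouni--Mar\'in]\label{thm:three}
Up to projective equivalence there are four convex foliations of degree $3$: the Fermat foliation, two homogeneous foliations, and $\cE_3$.
\end{theorem}

For $d\ge4$, the classification results we know of assume from the start that the foliation is either reduced or homogeneous (see \S\ref{S:history}). The difficulty with the remaining ones is that a multiple line carries degenerate singular points, whose possible types multiply as $d$ grows. One is led to the following:

\begin{problem*}
Which are the non-reduced convex foliations of degree $d\ge4$? Is there any, besides the homogeneous ones and $\cE_d$?
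\end{problem*}

We solve this problem in all degrees (a fuller statement is Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro}
A foliation of degree $d\ge2$ is convex and not reduced if and only if it is projectively equivalent either to $\cE_d$ or to $\cH_\varphi$, with $\varphi$ a critically fixed rational map of degree $d$.
\end{theorem}

It follows that the number of distinct invariant lines of a convex foliation of degree $d\ge2$ can only be $2$, $d+2$ or $3d$. Moreover, critically fixed maps have been classified by planar graphs, so in each degree one gets a finite list: it has $6$ members for $d=4$ and $15$ for $d=5$. In the language of differential equations, one obtains normal forms for the complex polynomial vector fields whose invariant lines have the maximal total multiplicity and are not all simple (Corollary \ref{cor:affine}). The classification of the \emph{reduced} convex foliations is a separate question, which is not treated here.

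The proof needs no local classification of singularities. For a convex foliation, the Gauss map is an unramified covering of the set of lines which avoid the singular points. Restricting this covering to a pencil of lines very close to a multiple line, we find that such a line contains at most two singular points (Proposition \ref{prop:key}). Hence all invariant lines belong to two pencils, and this leaves only a few configurations to be discussed.

Earlier work is reviewed in \S\ref{S:history}, and \S\ref{S:notation} contains definitions and general facts. In \S\ref{S:multiple} we prove the bound on the singular points of a multiple line, go through the possible configurations, and draw the consequences.

\section{Some history}\label{S:history}

Convex foliations were first met in the qualitative theory of differential equations. Art\'es, Gr\"unbaum and Llibre \cite{AGL} showed that a planar polynomial vector field of degree $d$ with finitely many invariant lines has at most $3d-1$ of them, not counting the line at infinity. Pereira \cite{Pe} obtained the bound from the inflection divisor, the first of the so called extactic curves. The multiplicity read off this divisor was compared with other possible notions by Christopher, Llibre and Pereira \cite{CLP}.

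The real systems which attain the bound, multiplicities included, were determined by means of affine invariant theory. This was done for $d=2$ by Schlomiuk and Vulpe \cite{SV}, and for $d=3$ by Llibre and Vulpe \cite{LV}, whose list was completed by Bujac \cite{Bu}.

The term \emph{convex} is due to Mar\'in and Pereira \cite{MP}, who came to the subject from web geometry. Besides the Fermat foliations, they exhibited reduced convex foliations of degrees $4$, $5$ and $7$, and asked whether there are other reduced ones. Favre and Pereira \cite{FP} deduced Theorem \ref{thm:two} from \cite{SV}, and a direct proof was later given in \cite{BM2}.

Bedrouni and Mar\'in related homogeneous convex foliations to critically fixed maps in \cite{BM1}. They obtained Theorem \ref{thm:three} in \cite{BM3}, as part of a wider classification of foliations of degree $3$. In \cite{BM4,BM5} they found $5$ homogeneous convex foliations of degree $4$ and $14$ of degree $5$, and used these lists to answer the question of Mar\'in and Pereira in those degrees. In their work $\cE_d$ is denoted by $\cF_1$ or $\cF_1^d$, and is written in a different chart as $y^d\,dx+x^d(x\,dy-y\,dx)=0$.

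Critically fixed maps have been studied independently in complex dynamics. The polynomial ones were described by Tischler \cite{Ti}. Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella \cite{CGNPP} studied those which arise from planar graphs, and Hlushchanka \cite{Hl} proved that all of them arise in this way:

\begin{theorem}[\cite{CGNPP,Hl}]\label{thm:graphs}
For $d\ge2$, the M\"obius conjugacy classes of critically fixed rational maps of degree $d$ are in bijection with the connected loopless graphs with $d-1$ edges embedded in the sphere, taken up to orientation preserving homeomorphisms. Multiple edges are allowed.
\end{theorem}

We will use this result only to count the foliations on our list.

\section{Notation and preliminaries}\label{S:notation}

\subsection{Foliations and polar curves}
A foliation $\cF$ of degree $d$ is given by a form
\[
\omega=A\,dX+B\,dY+C\,dZ ,
\]
where $A,B,C$ are homogeneous polynomials of degree $d+1$, with no common factor, such that
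\begin{equation}\label{eq:euler}
XA+YB+ZC=0 .
\end{equation}
The \emph{singular set} $\Sing(\cF)=\{A=B=C=0\}$ is finite. Foliations of degree $0$ are the pencils of lines. From now on $d\ge2$.

The \emph{Gauss map} $\cG=[A:B:C]$ sends a non-singular point to the line tangent to $\cF$ there. The \emph{polar curve} $P_q$ of a point $q=[q_0:q_1:q_2]$ has equation $q_0A+q_1B+q_2C=0$. It consists of $\Sing(\cF)$ and of the points whose tangent line contains $q$. Its equation is not identically zero, because $\cF$ is not a pencil of lines. In particular $A,B,C\neq0$.

The line $Z=0$ is invariant if and only if $Z$ divides $A$ and $B$. Hence every invariant line contains a singular point. Two distinct invariant lines meet at a singular point. A line which is not invariant has $d$ \emph{tangency points}, counted with multiplicity, namely the zeros of the restriction of $\omega$.

In the chart $Z=1$, with coordinates $x,y$, the foliation is generated by
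\[
v=a\,\partial_x+b\,\partial_y,\qquad a=B(x,y,1),\quad b=-A(x,y,1).
\]
By \eqref{eq:euler} the non-zero polynomials $a,b$ are coprime, and their common zeros are the singular points in the chart. One has $d\le\max\{\deg a,\deg b\}$. The line $x=x_0$ [resp.\ $y=y_0$] is invariant if and only if $x-x_0$ divides $a$ [resp.\ $y-y_0$ divides $b$].

\subsection{The inflection divisor}
The divisor $I_\cF$ has degree $3d$, and in every affine chart it is defined by the non-zero polynomial
\[
J=b\,v(a)-a\,v(b)
\]
(see \cite{Pe,MP}). In terms of the slopes $f=a/b$ and $g=b/a$ of the leaves one has
\begin{equation}\label{eq:J}
J=b^3(f_y+ff_x)=-a^3(g_x+gg_y).
\end{equation}
A \emph{multiple line} is an invariant line of multiplicity at least $2$ in $I_\cF$.

\begin{remark}\label{rem:sing}
Since $J$ belongs to the ideal $(a,b)^2$, every singular point of $\cF$ is a multiple point of $I_\cF$. So, if $\cF$ is convex, each singular point lies either on two invariant lines or on a multiple line.
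\end{remark}

\begin{remark}\label{rem:simple}
A tangency point of a non-invariant line is simple as soon as it does not lie on $I_\cF$. Indeed, for the line $y=0$ the tangency points are the roots of $b(x,0)$, and at such a point $J=-a^2b_x$.
\end{remark}

\subsection{The Gauss map of a convex foliation}
The Gauss map of a plane foliation has been studied as a branched covering in \cite{MP,BFMN}. We need only the following two facts.

\begin{lemma}\label{lem:cover}
Let $\cF$ be convex and let $\Sigma$ be a finite set containing $\Sing(\cF)$. Let $M_\Sigma$ be the set of lines disjoint from $\Sigma$, and set $U_\Sigma=\PP^2\setminus\bigcup_{q\in\Sigma}P_q$. Then $\cG\colon U_\Sigma\to M_\Sigma$ is an unramified covering of degree $d$.
\end{lemma}

\begin{proof}
The set $U_\Sigma$ consists of the non-singular points whose tangent line is in $M_\Sigma$. A line $\ell\in M_\Sigma$ contains no singular point, so it is not invariant, and $\cG^{-1}(\ell)$ is the set of its tangency points. None of these lies on an invariant line, for that line would be $\ell$. By convexity none lies on $I_\cF$. By Remark \ref{rem:simple} there are $d$ simple tangency points, and by the implicit function theorem they depend holomorphically on $\ell$.
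\end{proof}

\begin{lemma}\label{lem:count}
Suppose moreover that $\Sigma$ consists of two points, or of three non-collinear points. Then the curve $\bigcup_{q\in\Sigma}P_q$ has exactly $|\Sigma|$ irreducible components.
\end{lemma}

\begin{proof}
The surface $M_\Sigma$ is isomorphic to $\C\times\C^*$ or to $(\C^*)^2$, so its fundamental group is $\Z^{|\Sigma|-1}$. The same holds for its connected finite covering $U_\Sigma$. On the other hand, the complement of a plane curve with $r$ irreducible components has first Betti number $r-1$.
\end{proof}

\subsection{The known non-reduced examples}
Let $a,b$ be coprime binary forms of degree $d$, and $\varphi=[a:b]$. The foliation $\cH_\varphi$ has degree $d$ and leaves the line at infinity invariant. A foliation is \emph{homogeneous} if it is projectively equivalent to some $\cH_\varphi$.

\begin{remark}\label{rem:homology}
If $\cF$ is preserved by all homologies with a given centre and a given axis not containing it, then $\cF$ is homogeneous. Indeed, put the centre at the origin and the axis at infinity. For each $t\in\C^*$ the pair $(a(tx,ty),b(tx,ty))$ is a constant multiple of $(a,b)$, so $a$ and $b$ are forms of the same degree. This degree is $d$, as $\cF$ is not the pencil of lines through the origin.
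\end{remark}

The next lemma is known (cf.\ \cite{BM1,BM4}); we include the short proof.

\begin{lemma}\label{lem:hom}
The foliation $\cH_\varphi$ is convex if and only if $\varphi$ is critically fixed. In this case it is not reduced and it has $d+2$ invariant lines. Two such foliations are projectively equivalent if and only if the corresponding maps are conjugate.
\end{lemma}

\begin{proof}
Euler's formula gives
\[
d\cdot J=(ya-xb)(a_xb_y-a_yb_x).
\]
The first factor defines the fixed points of $\varphi$, which correspond to the invariant lines through the origin. The second one defines the critical points. This proves the first assertion, and shows that each fixed critical point gives a multiple line.

A fixed point of a critically fixed map is superattracting or repelling \cite[Corollary 14.5]{Mi}. So no multiplier equals $1$, and there are $d+1$ distinct fixed points. Together with the line at infinity they give $d+2$ invariant lines.

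The origin is the only point lying on at least three of these lines, and the line at infinity is the only one which misses it. Hence a projective equivalence between two such foliations is linear in $(x,y)$, and it conjugates the two maps. Conversely, a conjugacy lifts to a linear equivalence, since $\varphi$ determines $(a,b)$ up to a constant.
\end{proof}

\begin{example}\label{ex:E}
The foliation $\cE_d$ has degree $d$, and $J=-d\,y^{2d-1}$. The line $y=0$ and the line at infinity are both invariant. Hence $\cE_d$ is convex and not reduced, and it has exactly two invariant lines.
\end{example}

\section{Convex foliations with a multiple line}\label{S:multiple}

Throughout this section $\cF$ is a convex foliation of degree $d\ge2$. Until the end of the case analysis we assume that it has a multiple line.

\subsection{Singular points on a multiple line}
We will often use that the rational solutions of $\eta'+\eta^2=0$ are $\eta=0$ and $\eta(t)=1/(t-t_0)$, with $t_0\in\C$.

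\begin{lemma}\label{lem:chart}
Let $L$ be a multiple line. There is an affine chart in which $L$ is the line $y=0$ and $y^2$ divides $b$.
\end{lemma}

\begin{proof}
Take any chart in which $L$ is $y=0$. Then $y$ divides $b$ and not $a$, so $g=\eta(x)y+O(y^2)$, with $\eta\in\C(x)$. By \eqref{eq:J},
\[
J=-a^3\big((\eta'+\eta^2)\,y+O(y^2)\big),
\]
whence $\eta'+\eta^2=0$. If $\eta=0$ we are done. If $\eta=1/(x-x_0)$, make the projective change of coordinates $\tilde x=1/(x-x_0)$, $\tilde y=y/(x-x_0)$. The new slope is $d\tilde y/d\tilde x=y-(x-x_0)g$, which vanishes to order at least $2$ along $L$.
\end{proof}

\begin{prop}\label{prop:key}
A multiple line $L$ of a convex foliation contains at most two singular points.
\end{prop}

\begin{proof}
We work in the chart of Lemma \ref{lem:chart} and write $b=y^2c$. Let $x_1,\ldots,x_r$ be the distinct roots of $a(x,0)$. The singular points on $L$ are the points $(x_i,0)$ and possibly the point at infinity. So we assume $r\ge2$ and look for a contradiction.

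Choose pairwise disjoint closed discs $D_i$ centred at the $x_i$, all contained in a disc $|x|<R$. Let $K$ be the connected compact set obtained by removing the interiors of the $D_i$ from $\{|x|\le R\}$. Set $\rho=1/(2R)$ and $\Delta=\{s\in\C:|s|<\rho\}$. For a small $\varepsilon>0$ consider the lines
\[
\ell_s\colon\quad y=\varepsilon(1+sx),\qquad s\in\Delta .
\]
They tend to $L$, uniformly in $s$, as $\varepsilon\to0$. Hence we may assume that
\begin{equation}\label{eq:miss}
\text{no line $\ell_s$ contains a point of $\Sing(\cF)\setminus L$,}
\end{equation}
and that $\ell_0$ is not invariant. For $s\ne0$ the line $\ell_s$ meets $L$ at $x=-1/s$, which is none of the $x_i$. So $\ell_s$ is disjoint from $\Sing(\cF)$ for all $s\in\Delta\setminus\{0\}$.

\medskip\noindent
{\bf Step 1: the tangency points form a union of discs.} Each $\ell_s$ is parametrized by $x\in\PP^1$. Let $\Gamma^*\subset\PP^1\times(\Delta\setminus\{0\})$ be the set of pairs $(x,s)$ such that $x$ is a tangency point of $\ell_s$. For finite $x$ the condition is $\varepsilon sa=b$, i.e.,
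\[
\Phi(x,s):=s\,a\big(x,\varepsilon(1+sx)\big)-\varepsilon(1+sx)^2\,c\big(x,\varepsilon(1+sx)\big)=0 .
\]
By Lemma \ref{lem:cover}, $\Gamma^*$ is a finite unramified covering of $\Delta\setminus\{0\}$, so each of its connected components is a punctured disc. Let $\Gamma$ be the normalization of the closure of $\Gamma^*$ in $\PP^1\times\Delta$. It is obtained by filling in the punctures, hence it is a disjoint union of open discs. It comes with holomorphic maps $x\colon\Gamma\to\PP^1$ and $s\colon\Gamma\to\Delta$.

\medskip\noindent
{\bf Step 2: there is a single sheet above $K$.} Let $W$ be a bounded connected open neighbourhood of $K$ on which $|a(x,0)|$ is bounded below by a positive constant. As $\varepsilon\to0$, the function $\Phi$ tends to $s\,a(x,0)$ uniformly on $W\times\overline\Delta$. By Rouch\'e's theorem, for $\varepsilon$ small and $x\in W$ the equation $\Phi(x,s)=0$ has exactly one root $s=\sigma(x)$ in $\Delta$, and this root is simple. Thus $\sigma$ is holomorphic. It is not identically zero, since $\ell_0$ is not invariant.

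The closure of $\Gamma^*$ therefore coincides, above $W$, with the graph of $\sigma$, which is smooth. So $x\colon\Gamma\to\PP^1$ is an isomorphism above $W$. In particular $\tilde K=x^{-1}(K)$ is a copy of $K$, contained in one of the discs $\Omega$ of $\Gamma$.

\medskip\noindent
{\bf Step 3: one of the holes of $\tilde K$ is filled.} For $i=1,2$, the Jordan curve $\gamma_i=x^{-1}(\partial D_i)$ bounds a closed disc $E_i\subset\Omega$. The connected set $\tilde K\setminus\gamma_i$ lies either inside or outside $E_i$. It cannot lie inside for both values of $i$, because each of $\gamma_1,\gamma_2$ would then enclose the other. So we may suppose that the interior of $E_1$ is disjoint from $\tilde K$.

The image of this interior under $x$ is contained in a connected component of $\PP^1\setminus K$ whose closure contains $\partial D_1$. Hence $x(E_1)\subset D_1$. On $E_1$ the function $y=\varepsilon(1+sx)$ is then holomorphic, and $\varepsilon/2\le|y|\le3\varepsilon/2$.

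For $\varepsilon$ small one has $|a(x,y)-a(x,0)|<|a(x,0)|$ on $\gamma_1$. Since $x$ maps $\gamma_1$ homeomorphically onto $\partial D_1$ and $a(x_1,0)=0$, the function $a(x,y)$ has non-zero winding number along $\gamma_1$. So it vanishes at some point of $E_1$. There $b=\varepsilon sa=0$ as well. We have found a singular point of $\cF$ with $y\ne0$ on one of the lines $\ell_s$, against \eqref{eq:miss}.
\end{proof}

\subsection{Reduction to two pencils}\label{ssec:setup}
Fix a multiple line $L$. By Proposition \ref{prop:key} we can choose coordinates so that $L$ is the line $Z=0$ and
\[
L\cap\Sing(\cF)\subset\{[1:0:0],[0:1:0]\}.
\]
Every other invariant line passes through one of these two points, so it has equation $x=\text{const}$ or $y=\text{const}$. By convexity,
\[
J=P(x)\,Q(y)
\]
for some polynomials $P,Q$. Let $h$ and $k$ be the numbers of distinct roots of $P$ and $Q$, i.e., the numbers of vertical and of horizontal invariant lines. Exchanging $x$ and $y$ if necessary, we assume $h\le k$. We set
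\[
\lambda=\deg_xa,\qquad \mu=\deg_xb .
\]
The equations of the vertical invariant lines divide $a$, so $h\le\lambda$.

\begin{lemma}\label{lem:deg}
With this notation:
\begin{enumerate}[(i)]
\item if $\lambda\ge\mu+2$, then $\deg_xJ=2\lambda+\mu-1$;
\item if $\lambda\le\mu+1$ and $k\ge2$, then $\deg_xJ\ge2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $f=a/b$ as a Laurent series in $1/x$ with coefficients in $\C(y)$. Its degree in $x$ is $n=\lambda-\mu$.

(i) If $n\ge2$, then $ff_x$ has degree $2n-1$, whereas $f_y$ has degree at most $n<2n-1$. Now use \eqref{eq:J}.

(ii) Write $f=\sum_{i\ge-1}e_i(y)x^{-i}$ and suppose $\deg_xJ<2\mu$. By \eqref{eq:J} one has $f_y+ff_x=O(x^{-\mu-1})$. The vanishing of the coefficients of $x,1,x^{-1},\ldots,x^{-\mu}$ reads
\[
e_{-1}'+e_{-1}^2=0,\qquad
e_m'+(1-m)\,e_{-1}e_m=\sum_{\substack{i+j=m-1\\ i,j\ge0}}j\,e_ie_j\quad(0\le m\le\mu).
\]
The function $e_{-1}$ has at most one pole. As $k\ge2$, there is an invariant line $y=y_1$ such that $e_{-1}$ is regular at $y_1$. By induction on $m$, the functions $e_0,\ldots,e_\mu$ are regular at $y_1$ too: if $e_m$ had a pole there, no other term of its equation could cancel the pole of $e_m'$.

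Write $b=\sum_{l\le\mu}b_l(y)x^l$, so that $b_l(y_1)=0$ for all $l$. Each coefficient of $a=bf$, as a polynomial in $x$, is a sum of terms $b_le_i$ with $i\le l\le\mu$. Hence $y-y_1$ divides $a$ as well as $b$, a contradiction.
\end{proof}

\subsection{The case $k\ge2$}
Here every vertical invariant line contains at least $k+1\ge3$ singular points. By Proposition \ref{prop:key} it is not multiple, hence $\deg_xJ=h\le\lambda$. This rules out case (i) of Lemma \ref{lem:deg}, and case (ii) gives
\begin{equation}\label{eq:ineq}
2\mu\le h\le\lambda\le\mu+1 .
\end{equation}
In particular $\mu\le1$ and $h\le2$.

\begin{prop}\label{prop:many}
If $k\ge2$, then $h=1$ and $\cF$ is homogeneous.
\end{prop}

\begin{proof}
We examine the three values of $h$.

\medskip\noindent
{\bf Case $h=0$.} By \eqref{eq:ineq} one has $\mu=0$ and $f=e(y)x+e_0(y)$. Since $J$ does not depend on $x$, \eqref{eq:J} yields $e'+e^2=0$. If $e=1/(y-y_0)$, make the change of coordinates $\tilde x=x/(y-y_0)$, $\tilde y=1/(y-y_0)$. It fixes $O=[1:0:0]$, and the new slope $d\tilde x/d\tilde y=-(y-y_0)e_0$ depends only on $\tilde y$. So in any case we may suppose $f=f(y)$, $a,b\in\C[y]$ and $J=b^3f'$, with at least $k+1\ge3$ invariant lines through $O$.

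A zero $y_*\in\C$ of $f'$ with $b(y_*)\ne0$ would give a non-invariant component $y=y_*$ of $I_\cF$. Thus the critical values of the non-constant map $f\colon\PP^1\to\PP^1$ lie in $\{\infty,f(\infty)\}$. By the Riemann--Hurwitz formula $f$ has a single pole, so $b$ has at most one root. Then at most two invariant lines pass through $O$, a contradiction.

\medskip\noindent
{\bf Case $h=2$.} By \eqref{eq:ineq} one has $\mu=1$ and $\lambda=2$. Since $h\ge2$, the proof of \eqref{eq:ineq} also applies with $x$ and $y$ exchanged, and gives $k=2$, $\deg_ya=1$, $\deg_yb=2$. Both $P$ and $Q$ are squarefree of degree $2$. After a translation we therefore have
\[
a=\alpha\,yP(x),\qquad b=\beta\,xQ(y),\qquad\alpha,\beta\in\C^* .
\]
A direct computation gives
\[
J=\alpha\beta\,PQ\,\big(\alpha y^2(xP'-P)-\beta x^2(yQ'-Q)\big).
\]
The last factor must be a non-zero constant, but it vanishes at the origin.

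\medskip\noindent
{\bf Case $h=1$.} Now $\mu=0$ and $\lambda=1$. If the vertical invariant line is $x=0$, then $v=x\,a_1(y)\,\partial_x+b(y)\,\partial_y$. This field is preserved by the homologies $(x,y)\mapsto(tx,y)$, and Remark \ref{rem:homology} applies.
\end{proof}

\subsection{The case $k\le1$}
There are now at most three invariant lines, and we will apply Lemma \ref{lem:count}. Recall that the polar curves of the three coordinate points are $A=0$, $B=0$ and $C=0$.

\begin{remark}\label{rem:monomial}
The polynomials $A,B,C$ cannot all be monomials. Otherwise, by \eqref{eq:euler}, the terms $XA$, $YB$, $ZC$ would be constant multiples of one monomial. This would be $XYZ$, as $A,B,C$ have no common factor, and so $d=1$.
\end{remark}

\begin{prop}\label{prop:few}
If $k\le1$, then $(h,k)=(0,1)$ and $\cF$ is projectively equivalent to $\cE_d$.
\end{prop}

\begin{proof}
Again there are three possibilities.

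\medskip\noindent
{\bf Case $(h,k)=(0,0)$.} Here $J$ is constant, and all singular points lie on $L$ by Remark \ref{rem:sing}. Apply Lemma \ref{lem:count} to $\Sigma=\{[1:0:0],[0:1:0]\}$. The polynomial $AB$ has exactly two irreducible factors, and one of them is $Z$. As $a$ and $b$ are coprime, one of them is constant. By symmetry we may assume $b=1$.

By Lemma \ref{lem:deg}(i) one has $a=e(y)x+e_0(y)$, with $e,e_0$ polynomials. Then \eqref{eq:J} gives $e'+e^2=0$, so $e=0$, and $e_0'=J$ is constant. Hence $d\le1$, a contradiction.

\medskip\noindent
{\bf Case $(h,k)=(1,1)$.} We may assume that the invariant lines are the sides of the triangle $XYZ=0$. Its vertices are singular points. By Remark \ref{rem:sing} and Proposition \ref{prop:key} there are no others. By Lemma \ref{lem:count} the polynomial $ABC$ has exactly three irreducible factors. These are $X,Y,Z$, because the three sides are invariant. This contradicts Remark \ref{rem:monomial}.

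\medskip\noindent
{\bf Case $(h,k)=(0,1)$.} We may assume that the invariant lines are $Y=0$ and $Z=0$, so that
\begin{equation}\label{eq:div}
Y\text{ divides $A$ and $C$},\qquad Z\text{ divides $A$ and $B$}.
\end{equation}
By Remark \ref{rem:sing} and Proposition \ref{prop:key}, all singular points lie on these lines, and each line contains at most one of them besides $[1:0:0]$. After adding to $X$ a linear combination of $Y$ and $Z$, the singular points are among the coordinate points. By Lemma \ref{lem:count} the irreducible factors of $ABC$ are $Y$, $Z$ and one more form $F$. By Remark \ref{rem:monomial}, $F$ is not a multiple of $X$.

If $F$ divided two of $A,B,C$, it would divide the third by \eqref{eq:euler}. So it divides exactly one of them, and the other two are monomials in $Y,Z$. It does not divide $A$, since $XA=-YB-ZC$ would then not involve $X$. Exchanging $Y$ and $Z$ if necessary, we may assume that $F$ divides $B$.

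By \eqref{eq:div}, $Z$ does not divide $C$ and $Y$ does not divide $B$. Hence
\[
A=\alpha Y^iZ^{d+1-i},\qquad C=\gamma Y^{d+1},\qquad YB=-\alpha XY^iZ^{d+1-i}-\gamma ZY^{d+1},
\]
with $\alpha,\gamma\in\C^*$ and $i\ge1$, and the last equation forces $i=1$. In the chart $Y=1$ we get $\omega=\alpha z^d\,dx+\gamma\,dz$. After rescaling $x$, the foliation is generated by $\partial_x+z^d\partial_z$.
\end{proof}

\subsection{The classification}
The case analysis is complete, and its outcome is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Up to projective equivalence, the non-reduced convex foliations of degree $d$ are:
\begin{enumerate}[(a)]
\item the foliation $\cE_d$, which has $2$ invariant lines;
\item the foliations $\cH_\varphi$, one for each conjugacy class of critically fixed rational maps $\varphi$ of degree $d$, which have $d+2$ invariant lines.
\end{enumerate}
These are pairwise inequivalent. Their number is $1+N_{d-1}$, where $N_e$ is the number of connected loopless graphs with $e$ edges in the oriented sphere.
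\end{theorem}

\begin{proof}
A non-reduced convex foliation has a multiple line, so it is on the list by Propositions \ref{prop:many} and \ref{prop:few}. Conversely, the foliations on the list are convex, non-reduced and pairwise inequivalent by Lemma \ref{lem:hom} and Example \ref{ex:E}. The count follows from Theorem \ref{thm:graphs}.
\end{proof}

\begin{remark}
One has $N_1=1$ and $N_2=2$, so we recover the non-reduced foliations of Theorems \ref{thm:two} and \ref{thm:three}. By \cite{BM4,BM5} one has $N_3=5$ and $N_4=14$. The lists given there, with $\cE_4$ and $\cE_5$ added, are therefore complete. Since the reduced foliations of these degrees are determined in the same papers, there are exactly $8$ convex foliations of degree $4$ and $17$ of degree $5$.
\end{remark}

\begin{corollary}\label{cor:aut}
A convex foliation $\cF$ of degree $d\ge2$ has $2$, $d+2$ or $3d$ distinct invariant lines. It is reduced if and only if the group of projective transformations preserving it is finite.
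\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main}. The foliations listed there are preserved by homotheties or by translations. Conversely, suppose that $\cF$ is reduced and that its group is infinite. This group is algebraic, so it contains a non-trivial connected subgroup, which preserves each of the $3d$ invariant lines. The fixed points of a non-trivial projective transformation of the dual plane lie in the union of a line and a point. So at least $3d-1$ invariant lines pass through one point $q$. They are components of $P_q$, whence $3d-1\le d+1$, which is absurd.
\end{proof}

We end with the affine form of the result. It extends to all degrees, over $\C$, the part of the classifications in \cite{SV,LV,Bu} which concerns systems of maximal total multiplicity with a multiple line.

\begin{corollary}\label{cor:affine}
Let $v$ be a polynomial vector field of degree $d\ge2$ on $\C^2$, with coprime coefficients, for which the line at infinity is invariant. Suppose that its invariant lines, including the one at infinity, have total multiplicity $3d$ and are not all simple. Then, up to an affine change of coordinates and a constant factor, $v$ is one of the following:
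\begin{enumerate}[(i)]
\item $a\,\partial_x+b\,\partial_y$, with $a,b$ forms of degree $d$ and $[a:b]$ critically fixed;
\item $x\,q(y)\,\partial_x+\big(y\,q(y)-p(y)\big)\partial_y$, with $p,q$ coprime, $\deg q<\deg p=d$ and $p/q$ critically fixed;
\item $\partial_x+y^d\,\partial_y$;
\item $x\,\partial_x+(y+x^d)\,\partial_y$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to send to infinity each invariant line of $\cH_\varphi$ and of $\cE_d$. The original lines at infinity give (i) and (iii). Any other invariant line of $\cH_\varphi$ may be assumed to be $x=0$. The coordinates $(1/x,\,y/x)$ then give (ii), with $q(t)=a(1,t)$ and $p(t)=b(1,t)$. For the line $y=0$ of $\cE_d$, the coordinates $(1/y,\,-x/y)$ give (iv).
\end{proof}

\end{document}
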